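\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\M{{\mathcal M}}
\def\ind{\mathrm{ind}\,}
\def\im{\mathrm{im}\,}

\begin{document}

\title{Non-contractible loops in compact space forms\\ and the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Morse theory compares the closed geodesics in a free homotopy class with the $SO(2)$-equivariant cohomology of the corresponding component of the loop space \cite{Hingston}. For non-contractible loops in odd-dimensional real projective spaces, this cohomology was computed with $\Z_2$-coefficients by Xiao and Long \cite{XL}.

Taimanov \cite{T} treated all compact space forms $S^n/\Gamma$ over $\Q$. He determined the homotopy groups of the loop space and of its homotopy quotient, compared spectral sequences with those of explicit families of curves, and deduced a minimal model. His Betti numbers enter the multiplicity theorems of \cite{T,LLX,LW}.

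Recently Duan, Liu and Wang \cite{DLW} obtained a model for closed manifolds with fundamental group $\Z_2$. Building on \cite{GHV}, they take an equivariant minimal model of the universal covering and realize its quotient by the anti-invariant generators as a space. They then compare the loop spaces equivariantly and apply the theorem of Vigu\'e-Poirrier and Burghelea \cite{VB}.

Here we compute the ring for all space forms from the Leray--Hirsch theorem and the Gysin sequence. The minimal model comes at the end, as a consequence. Put
\begin{equation}
\label{m}
m=k \ \ \mbox{for $n=2k+1$}, \qquad m=2k-1 \ \ \mbox{for $n=2k$}.
\end{equation}
We prove (Theorem 3) that every non-contractible component has the equivariant cohomology ring
$$
\Q[w,z]/(wz), \qquad \deg w=2, \quad \deg z=2m.
$$
Here $w$ is the Euler class. For odd $n$, the class $z$ is the integral of the volume class along the loops, and the relation $wz=0$ expresses exactness of the Gysin sequence. The case of even $n$ reduces to the same argument on passing to the unit tangent bundle.

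This result corrects the main theorem of \cite{T}, namely Theorem 3 there, in which the relation is $w^{m+1}=0$. {\it That relation is false, and so the theorem cannot be proved as printed.} Its Betti numbers and the degrees of all its generators are right, and we recover them. The two statements are compared in Remark 1. For $\Gamma=\Z_2$ the corrected model can also be read off from \cite{DLW}.

\section{The loop spaces}

Homology and cohomology are taken with rational coefficients.

For a closed connected manifold $N$, let $\Lambda N$ be the space of continuous maps $S^1=\R/\Z\to N$. The group $SO(2)=S^1$ acts on it by
$$
\mu: S^1\times\Lambda N\to\Lambda N, \qquad \mu(\varphi,\gamma)(t)=\gamma(t+\varphi).
$$
For $g\in G=\pi_1(N)$, let $\Lambda N[g]$ be the component containing the loops of class $g$. One may equally use $H^1$-loops, or the space $LN$ of $H^1$-loops of constant speed as in \cite{T}. The inclusions between these spaces are equivariant and are homotopy equivalences \cite{Anosov,K}, so the choice does not affect what follows.

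A loop in $\Lambda N[g]$ has a lift to the universal covering $\widetilde N$ with $\gamma(t+1)=g\gamma(t)$. This lift is unique up to the centralizer $C(g)\subset G$. Thus, as an $SO(2)$-space,
\begin{equation}
\label{lift}
\Lambda N[g]=\{\gamma:\R\to\widetilde N \mid \gamma(t+1)=g\gamma(t)\}/C(g).
\end{equation}

On a component $Y$ of $\Lambda N$, define $\Delta: H^i(Y)\to H^{i-1}(Y)$ by
$$
\langle \Delta b,\sigma\rangle=\langle b,\mu_\ast([S^1]\times\sigma)\rangle, \qquad \sigma\in H_{i-1}(Y).
$$
This is the dual of the Batalin--Vilkovisky operator of string topology. Computing it by evaluating a sphere of based loops, as we do below, is a standard device; for spheres see \cite{Menichi}.

We shall use the following classical facts.

\vskip4mm

{\bf Theorem A} (Serre \cite{S51,S53}). {\sl Let $Z$ be simply connected and let $m\geq1$.

a) If $Z$ has the rational homology of $S^{2m+1}$, then some map $S^{2m+1}\to Z$ is nonzero on $H_{2m+1}$, and $H^\ast(\Omega Z)$ is a polynomial ring on one generator of degree $2m$.

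b) The groups $\pi_i(S^{2m+1})$ are finite for $i\neq 2m+1$.

c) If all homotopy groups of $Z$ are finite, then $Z$ is rationally acyclic.}

\section{Rational cohomology of the loop spaces}

\begin{theorem}
Let $N$ be a closed manifold of dimension $2m+1\geq3$ with finite fundamental group, and suppose that $\widetilde N$ is a rational homology sphere. Then for every component $Y=\Lambda N[g]$ there is a class $x\in H^{2m+1}(Y)$ such that
$$
(\Delta x)^j, \quad (\Delta x)^j x, \qquad j=0,1,2,\dots,
$$
form a basis of $H^\ast(Y)$.
\end{theorem}

{\sc Proof.} By (\ref{lift}), replacing $N$ by $\widetilde N/C(g)$ does not change $Y$. So we may assume that $g$ is central. The fibre $F$ of the evaluation fibration
$$
e:Y\to N, \qquad e(\gamma)=\gamma(0),
$$
is then a single component of $\Omega N$, and $F\simeq\Omega\widetilde N$. By Theorem A, $H^\ast(F)$ is a polynomial ring on a generator of degree $2m$.

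Nontrivial deck transformations have no fixed points, so they have degree $1$ by the Lefschetz formula. Hence $H^\ast(N)=H^\ast(\widetilde N)^G$ has a basis $1,a$ with $\deg a=2m+1$. Put $x=e^\ast a$. It suffices to show that $\Delta x|_F\neq0$. Indeed, the powers of $\Delta x$ then restrict to a basis of $H^\ast(F)$, and the Leray--Hirsch theorem gives the assertion.

By Theorem A there is a based map $f:S^{2m+1}\to N$ with $f^\ast a\neq0$. View $f$ as a family of based loops parameterized by $S^{2m}$, and concatenate each of them with a fixed loop of class $g$. This gives a map $\sigma:S^{2m}\to F$. The map
$$
S^1\times S^{2m}\to N, \qquad (t,s)\mapsto e\bigl(\mu(t,\sigma(s))\bigr)=\sigma(s)(t),
$$
is the composition of a collapse onto $S^{2m+1}\vee S^1$, of degree $\pm1$ on the first summand, with $f\vee g$. Therefore
$$
\langle\Delta x,\sigma_\ast[S^{2m}]\rangle=\pm\langle a,f_\ast[S^{2m+1}]\rangle\neq0.
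$$
This proves Theorem 1.

\medskip

Theorem 1 covers all odd-dimensional space forms. In dimension $2k$ the only space form which is not simply connected is $\R P^{2k}$, and we reduce it to Theorem 1.

\begin{theorem}
Let $M=\R P^{2k}$, let $h\neq1\in\pi_1(M)$, and let $N$ be the unit tangent bundle of $M$. Then $N$ satisfies the hypotheses of Theorem 1 with $m=2k-1$. For some component $Y$ of $\Lambda N$, the projection $N\to M$ induces an equivariant map $Y\to\Lambda M[h]$ which is an isomorphism in cohomology.
\end{theorem}

{\sc Proof.} The manifold $N$ is doubly covered by the unit tangent bundle $V$ of $S^{2k}$. Since the Euler number of $S^{2k}$ is nonzero, $V$ is a rational homology sphere of dimension $4k-1$. For $k\geq2$ it is simply connected. For $k=1$ we have $V=SO(3)$ and $N=S^3/\Z_4$. This proves the first claim.

The fibre of the fibration $\Lambda N\to\Lambda M$ over $\gamma\in\Lambda M[h]$ is the space of unit vector fields along $\gamma$. Since $\gamma$ reverses orientation, this space is
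$$
\Phi=\{\xi:[0,1]\to S \mid \xi(1)=r\xi(0)\},
$$
where $S=S^{2k-1}$ and $r$ is a reflection in a hyperplane. By the Serre spectral sequence, it is enough to find a component $Y$ over $\Lambda M[h]$ for which $Y\cap\Phi$ is rationally acyclic.

1) Let $k\geq2$. The map $\Phi\to S$, $\xi\mapsto\xi(0)$, is the pull-back of the end-point fibration $S^{[0,1]}\to S\times S$ under $s\mapsto(s,rs)$. With a fixed point of $r$ as the base point, its homotopy sequence therefore reads
$$
\pi_{i+1}(S)\xrightarrow{\,r_\ast-1\,}\pi_{i+1}(S)\to\pi_i(\Phi)\to\pi_i(S)\xrightarrow{\,r_\ast-1\,}\pi_i(S).
$$
The sphere $S$ is $2$-connected, so $\Phi$ is simply connected. The only infinite homotopy group of $S$ is $\pi_{2k-1}(S)=\Z$, and on it $r_\ast-1=-2$. So all the groups $\pi_i(\Phi)$ are finite, and $\Phi$ is rationally acyclic. We take for $Y$ the whole preimage of $\Lambda M[h]$.

2) Let $k=1$. In an angular coordinate, the condition defining $\Phi$ is $\xi(0)+\xi(1)=2\pi j$, where $j$ is defined modulo $2$. Thus $\Phi$ is a disjoint union of two affine spaces. The preimage of $\Lambda M[h]$ also has two components, one for each element of $\pi_1(N)=\Z_4$ lying over $h$. Each of them meets $\Phi$, because $\Lambda M[h]$ is connected. So each meets $\Phi$ in exactly one affine space, and either can serve as $Y$.

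This proves Theorem 2.

\section{Homotopy quotients of the loop spaces}

For an $SO(2)$-space $Y$, consider the principal circle bundle
$$
p: Y\simeq Y\times ESO(2)\longrightarrow Y_{SO(2)}=(Y\times ESO(2))/SO(2).
$$
Put $A=H^\ast(Y_{SO(2)})$, and let $w\in A^2$ be the Euler class of $p$. The Gysin sequence is
\begin{equation}
\label{gysin}
\dots\to A^{i-2}\xrightarrow{\,w\,}A^i\xrightarrow{\,p^\ast\,}H^i(Y)\xrightarrow{\,p_\ast\,}A^{i-1}\xrightarrow{\,w\,}A^{i+1}\to\dots
\end{equation}
Here $p_\ast$ is integration along the fibre, and $p_\ast(p^\ast b\cdot c)=b\cdot p_\ast c$ for $b$ of even degree. The pull-back of the bundle $p$ along $p$ itself is trivialized by the action $\mu$. So naturality of $p_\ast$ gives $p^\ast p_\ast=\pm\Delta$.

By the minimal model of a connected space we mean the minimal Sullivan algebra which maps quasi-isomorphically to its algebra $A_{PL}$ of rational polynomial forms. It is unique up to isomorphism \cite{FHT}.

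\begin{theorem}
Let $M=S^n/\Gamma$, $n\geq2$, be a compact space form, let $h\neq1\in\Gamma$, and define $m$ by (\ref{m}). Then

1) the equivariant cohomology ring is
$$
H^\ast(\Lambda M[h]_{SO(2)};\Q)=\Q[w,z]/(wz), \qquad \deg w=2, \quad \deg z=2m,
$$
where $w$ is the Euler class, and its Poincar\'e series is
$$
\frac{1}{1-t^2}+\frac{t^{2m}}{1-t^{2m}}=\frac{1-t^{2m+2}}{(1-t^2)(1-t^{2m})};
$$

2) the minimal model of $\Lambda M[h]_{SO(2)}$ has three generators $u,v,y$, of degrees $2$, $2m$, $2m+1$, with
$$
du=dv=0, \qquad dy=uv.
$$
\end{theorem}

{\sc Proof.} 1) For odd $n$ put $N=M$ and $Y=\Lambda M[h]$. For even $n$ take $N$ and $Y$ from Theorem 2. An equivariant map which is an isomorphism in cohomology is also one in equivariant cohomology, by the Serre spectral sequence over $BSO(2)$, and it preserves $w$. So in both cases we have to compute $A=H^\ast(Y_{SO(2)})$.

Take $x$ from Theorem 1 and put
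$$
z=p_\ast x\in A^{2m}, \qquad \zeta=p^\ast z=\pm\Delta x.
$$
The classes $\zeta^j$ and $\zeta^jx$ form a basis of $H^\ast(Y)$. We have $z^j\neq0$, since $p^\ast z^j=\zeta^j$, and
$$
p_\ast(\zeta^j)=p_\ast p^\ast(z^j)=0, \qquad p_\ast(\zeta^jx)=z^{j+1}.
$$
Hence exactness of (\ref{gysin}) gives
$$
\im p^\ast=\ker p_\ast=\Q[\zeta], \qquad \ker w=\im p_\ast=z\,\Q[z].
$$
In particular, $wz=0$. The map $p^\ast$ has kernel $wA$ and takes $\Q[z]$ isomorphically onto $\im p^\ast$. Therefore
$$
A=\Q[z]\oplus wA=\ker w\oplus(\Q\cdot1\oplus wA).
$$
By the first equality and induction on the degree, $A$ is spanned by the powers of $z$ and of $w$. By the second, multiplication by $w$ is injective on $\Q\cdot1\oplus wA$, so no power of $w$ vanishes. Thus $1$, $z^j$, $w^j$ $(j\geq1)$ form a basis of $A$, that is, $A=\Q[w,z]/(wz)$.

2) Let $\M$ be the differential algebra in the statement. It is minimal, and $H^\ast(\M)=\Q[u,v]/(uv)$ because $uv$ is not a zero divisor in $\Q[u,v]$. Send $u$ and $v$ to closed forms representing $w$ and $z$. The product of these forms is exact, and we send $y$ to a primitive of it. By 1), the resulting homomorphism $\M\to A_{PL}(\Lambda M[h]_{SO(2)})$ is a quasi-isomorphism.

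This proves Theorem 3.

\medskip

{\sc Remark 1.} In our notation, \cite[Theorem 3]{T} asserts that $dy=u^{m+1}$ and that the ring is $\Q[w,z]/(w^{m+1})$. (For even $n$ we read the misprinted indices there according to the computation preceding the statement.) That ring has a nonzero nilpotent element and $\Q[w,z]/(wz)$ has none, so no change of generators reconciles the two.

The additive assertion does hold. With $z'=z-w^m$ our relation becomes
$$
w^{m+1}+wz'=0.
$$
So the monomials $w^i(z')^j$, $0\leq i\leq m$, $j\geq0$, form a basis, just as in \cite{T}, and the only difference is the term $wz'$.

This term is lost in \cite{T} when the relation is inferred from a family of curves of dimension $2m+1$. The group $A^{2m}$ has dimension two, while the corresponding group of the family has dimension one. Restriction to the family therefore cannot tell which line in $A^{2m}$ is annihilated by $w$.

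The non-nilpotence of $w$ agrees with three independent sources, none of which we have used. One is the model of \cite{DLW} for $\R P^n$. Another is \cite[\S3]{LW}, where the Fadell--Rabinowitz index of $\Lambda M[h]$ is found to be infinite for abelian $\Gamma$. The third is Goodwillie's theorem \cite{G} that the rational equivariant homology of a free loop space, localized at $w$, depends only on the fundamental group.

\medskip

{\sc Remark 2.} The homotopy groups were not needed, but they follow. In both cases $\pi_2(\widetilde N)=0$, so the evaluation fibration gives $\pi_1(Y)=C(g)$ for $Y=\Lambda N[g]$. An $SO(2)$-orbit represents $g$, whence $\pi_1(Y_{SO(2)})=C(g)/\langle g\rangle$.

For even $n$, the element $g$ generates $\pi_1(N)$ and the fibre of $Y\to\Lambda M[h]$ is simply connected. So $\Lambda M[h]_{SO(2)}$ is simply connected. For odd $n$, its fundamental group is $C(h)/\langle h\rangle$, and by (\ref{lift}) its universal covering is the analogous space for $S^n/\langle h\rangle$.

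In either case $\M$ is also the minimal model of the universal covering. Hence the higher rational homotopy groups have a basis of three elements, of degrees $2$, $2m$, $2m+1$. The group $C(h)$ need not be cyclic, contrary to \cite[Theorem 1]{T}: take $h=-1$ in the quaternion group acting on $S^3$.

\section{Non-contractible closed geodesics}

The application to $\R P^2$ in \cite{T} depends only on the Betti numbers, so it is not affected by the correction. For completeness we derive it from Theorem 3, following the argument of \cite{T}. Extensions to higher dimensions are given in \cite{LLX,DLW}.

Let $c$ be a prime closed Finsler geodesic with linearized Poincar\'e map $P$. The metric is {\it bumpy} if no such $P$ has a root of unity as an eigenvalue. We use two standard results.

\medskip

{\sl (Bott \cite{Bott}.) There is a function $I$ from the unit circle to the non-negative integers such that $I(\bar\lambda)=I(\lambda)$ and $\ind c^j=\sum_{\lambda^j=1}I(\lambda)$. It is locally constant off the spectrum of $P$, and its one-sided limits at $\lambda$ differ by at most $\dim\ker(P-\lambda)$.}

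\medskip

{\sl (Lacunary principle; see \cite{Hingston,R}.) Suppose that the metric is bumpy, and that every closed geodesic in a non-contractible component is an odd iterate of a prime one and has even index. Then the number of critical orbits of index $i$ in this component equals its $i$-th rational equivariant Betti number.}

\medskip

\begin{theorem}[Taimanov]
A bumpy irreversible Finsler metric on $\R P^2$ has two non-contractible closed geodesics which are not iterates of the same closed geodesic.
\end{theorem}

{\sc Proof.} A shortest non-contractible closed geodesic $c$ is prime and has $I(1)=\ind c=0$. Suppose that the only non-contractible closed geodesics are the $c^j$ with odd $j\geq1$. Their indices are even, since $I(\bar\lambda)=I(\lambda)$. By Theorem 3 the Poincar\'e series is $1+2t^2+2t^4+\dots$, so for every $l\geq0$ exactly $2l+1$ of these iterates have index at most $2l$.

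In particular, $I$ does not vanish at all roots of unity. So $P\in SL(2,\R)$ has eigenvalues $e^{\pm2\pi i\theta}$, and by bumpiness we may take $\theta\in(0,1/2)$ irrational. Both eigenvalues are simple. Hence $I=0$ on the open arc between them which contains $1$, and $I=1$ on the other open arc. It follows that $\ind c^j=(1-2\theta)j+O(1)$. Counting odd iterates, we get
$$
2l+1=\frac{l}{1-2\theta}+O(1) \qquad \mbox{as $l\to\infty$}.
$$
Thus $\theta=1/4$, contrary to its irrationality. This proves Theorem 4.

\end{document}
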